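# Varieties without toric degenerations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alexeev and Brion proved that every polarized spherical variety degenerates to a toric variety, and that every spherical Fano variety degenerates to a toric Fano variety. We show that neither statement holds for arbitrary smooth varieties. In every dimension $n\ge 9$ we construct a Fano manifold, with a torus action of complexity one, that has no $\mathbb Q$-Gorenstein degeneration to a toric Fano variety. The key step is to show that any such degeneration induces a degeneration of the whole Cox ring to a normal semigroup algebra. We also prove that a very general hypersurface of degree $d\ge 2N$ in $\mathbb P^N$, $N\ge3$, has no isotrivial degeneration to a toric variety, normal or not, for any polarization. This bound on $d$ is sharp.

## 1. Introduction

We work over $\mathbb C$. Varieties are reduced and irreducible. The existence problem for toric degenerations has two standard forms, one from mirror symmetry and one from the theory of Newton–Okounkov bodies. We answer both negatively.

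### 1.1. Fano manifolds

**Definition.** A *toric Fano degeneration* is a flat projective morphism $\pi:\mathcal X\to C$ to a smooth connected curve with a point $0$, such that

- the fibre $X_0$ is a normal toric variety,
- $K_{\mathcal X}$ is $\mathbb Q$-Cartier near $X_0$, and $-K_{X_0}$ is ample.

It is a degeneration *of $X$* if some fibre is isomorphic to $X$.

The family need not be isotrivial or equivariant, and $X_0$ need not be Gorenstein or $\mathbb Q$-factorial.

Such degenerations underlie the construction of mirrors in [Ba] and the programme of classifying Fano manifolds by Laurent polynomials [CKPT, KP]. They exist for all spherical Fano varieties, by Alexeev and Brion [AB, Theorems 3.2 and 3.8]. They have also been constructed for del Pezzo surfaces [HP], for many Fano threefolds including those of Picard number one [Ga, ILP], and for large classes of complete intersections [ILP, DH]. Their existence for every Fano manifold is part of Przyjalkowski's conjecture that every Fano manifold has a toric Landau–Ginzburg model ([Pr, Conjecture 38], [KP, §5]).

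As far as I know, earlier non-existence results concern either singular Fano varieties, such as orbifold del Pezzo surfaces with $h^0(-K)=0$ [CH], or limits with restricted singularities [Ba, Ga].

**Theorem A.** *The following varieties are Fano manifolds with $H^1(T)=0$, and they have no toric Fano degeneration.*

1. *For each $n\ge9$, the $n$-fold*
$$x_1y_1^2+x_2y_2^2+x_3y_3^2=0$$
*in the $\mathbb P^2\times\mathbb P^2$-bundle over $\mathbb P^2\times\mathbb P^2\times\mathbb P^{n-7}$ defined in §3.1. It has a faithful action of a torus of dimension $n-1$.*
2. *For each $m\ge16$, the projective bundle $\mathbb P(\operatorname{Sym}^5Q)$ over the Grassmannian of rank two quotients $Q$ of $\mathbb C^m$. It has Picard number two.*

Spherical varieties have complexity zero, so the Fano theorem of Alexeev and Brion already fails in complexity one. Theorem A also disproves Przyjalkowski's conjecture, with its toric condition read in the usual $\mathbb Q$-Gorenstein sense. It is conjectured in [KP, §4] that a Laurent polynomial mirror always yields a toric Fano degeneration. By Theorem A, either that conjecture is false or some Fano manifolds have no Laurent polynomial mirror.

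The obstruction comes from a general structure theorem. For a flag variety, the lattice points of a single cone, the cone $\mathcal C_{\underline w_0}$ of [AB], count the sections of all line bundles at once. We show that every toric Fano degeneration produces such a cone.

**Theorem B.** *Let $\pi:\mathcal X\to C$ be a toric Fano degeneration with smooth general fibre. For all but countably many $c$, the fibre $X=X_c$ has the following property. There are a lattice $M$ of rank $\dim X+\operatorname{rk}\operatorname{Pic}X$, a homomorphism $\deg:M\to\operatorname{Pic}X$, and a pointed rational polyhedral cone $\sigma\subset M_{\mathbb R}$ such that the Cox ring of $X$ degenerates flatly, as a graded algebra, to $\mathbb C[\sigma\cap M]$. In particular,*
$$h^0(X,D)=\#\{u\in\sigma\cap M:\deg u=D\}\qquad\text{for all }D\in\operatorname{Pic}X.\tag{1}$$
*Moreover, $\sigma$ has an interior lattice point of degree $-K_X$ at lattice distance one from every facet.*

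Formula (1) includes line bundles that are not nef, and line bundles whose extension to $\mathcal X$ is not $\mathbb Q$-Cartier. De Fernex and Hacon [dFH] proved that Cox rings deform flatly when the special fibre is terminal and $\mathbb Q$-factorial. Toric Fano varieties of that kind are rigid, so their result does not apply here. The algebra $\mathbb C[\sigma\cap M]$ is in general not the Cox ring of $X_0$.

### 1.2. Arbitrary projective varieties

An *isotrivial degeneration* of $X$ to $X_0$ is a flat projective family over a smooth connected curve whose general fibre is isomorphic to $X$ and which has $X_0$ as a scheme-theoretic fibre. The degenerations of [AB] are of this kind, as are those that Anderson [An] attaches to finitely generated value semigroups. In this setting toric varieties need not be normal.

Murata and Bossinger [MB] call the existence of toric degenerations "the most fundamental open question" about them. The best general results are the following.

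- Every projective variety degenerates to a variety with a torus action of complexity at most one (Kaveh–Manon–Murata [KMM]).
- Every smooth projective variety degenerates to a reduced *union* of toric varieties (Chirivì–Fang–Littelmann [CFL]).
- There are obstructions for curves with a *fixed* polarization (Ilten–Wrobel [IW]).
- A general hypersurface of degree $d$ in $\mathbb P^N$ has a toric Gröbner degeneration *inside $\mathbb P^N$*, after a change of coordinates, if and only if $d\le 2N-1$ (Ilten–Lautsch [IL]).

These results leave open the possibility that every variety has a toric degeneration for a suitable polarization, as every smooth curve does.

**Theorem C.** *Let $N\ge3$, and let $X\subset\mathbb P^N$ be a very general hypersurface of degree $d\ge2N$. Then $X$ has no isotrivial degeneration to a rational variety.*

Combining this with [IL], a very general hypersurface of degree $d$ in $\mathbb P^N$, $N\ge3$, has an isotrivial toric degeneration if and only if $d\le2N-1$. By [An], it also follows that for $d\ge 2N$ the Newton–Okounkov semigroup of $X$ is not finitely generated for any ample line bundle and any full-rank valuation. The first case is a very general sextic surface.

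### 1.3. Scope

Theorem A does not exclude toric degenerations polarized by a class other than a multiple of $-K$. It leaves open dimensions $4$ to $8$, and Picard number one. In Theorem C isotriviality is necessary, since every hypersurface lies in a pencil with an irreducible binomial hypersurface.

## 2. Proof of Theorem B

### 2.1. The limit of the Cox ring

Let $n$ be the dimension of the fibres. After shrinking $C$ around $0$, we may assume that:

- $C$ is affine, $\omega_C$ is trivial, and $0$ is the divisor of a function $t$;
- $-K_{\mathcal X}$ is $\mathbb Q$-Cartier and ample;
- $X_c$ is smooth for $c\ne0$.

The fibres are normal, so $\mathcal X$ is normal. Let $U=\mathcal X\setminus\operatorname{Sing}X_0$ be the smooth locus of $\pi$. Its complement has codimension at least three. All these hypotheses persist after a finite base change followed by shrinking.

The Picard group of the geometric generic fibre is free of finite rank $\rho$. After a finite base change, a basis is represented by Weil divisors $D_1,\dots,D_\rho$ on $\mathcal X$ with no vertical components. Put $\Lambda=\bigoplus\mathbb ZD_i$. For very general $c$, restriction identifies $\Lambda$ with $\operatorname{Pic}X_c$. Since $X_0$ is prime and principal, after shrinking $C$ again there is $\kappa\in\Lambda$ with $\kappa\sim-K_{\mathcal X}$. Fix an isomorphism $\mathcal O_U(\kappa)\cong\omega_{U/C}^{-1}$.

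Regard sections as rational functions, and put
$$\mathcal R=\bigoplus_{D\in\Lambda}H^0(\mathcal X,D)\subset\mathbb C(\mathcal X)[\Lambda],\qquad R=\mathcal R/t\mathcal R .$$
Each $\mathcal R_D$ is a finitely generated torsion-free $\mathcal O(C)$-module, hence locally free. Its fibre at $c$ is $H^0(X_c,D)$ for all but finitely many $c$. So $\mathcal R$ is a flat family of graded algebras whose very general fibre is the Cox ring of $X=X_c$, and
$$\dim R_D=h^0(X,D).\tag{2}$$

An element of $\mathcal R_D$ that restricts to zero on $X_0$ lies in $H^0(\mathcal X,D-X_0)=t\mathcal R_D$. Hence restriction $f\mapsto\bar f$ embeds $R$ in $\mathbb C(X_0)[\Lambda]$, and $R$ is a domain.

A $\mathbb Q$-Gorenstein toric variety is klt. By inversion of adjunction [KM, Theorem 5.50], $\mathcal X$ is klt. A small $\mathbb Q$-factorialization of $\mathcal X$ is therefore of Fano type over $C$. By [BCHM, Corollaries 1.3.2 and 1.4.3], the algebra $\mathcal R$ is finitely generated, and hence so is $R$.

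We must show that $R$ is a normal semigroup algebra.

### 2.2. Normality

The proof of the next lemma adapts the standard method of extending sections by Kawamata–Viehweg vanishing, familiar from work on the invariance of plurigenera.

**Lemma 1.** *The domain $R$ is normal.*

*Proof.* The ring $\mathbb C(X_0)[\Lambda]$ is normal, and the integral closure of $R$ in it is graded. It therefore suffices to prove the following. Let $D\in\Lambda$, and let $g\in\mathbb C(X_0)^*$ satisfy
$$g^r+\bar a_1g^{r-1}+\dots+\bar a_r=0,\qquad a_i\in H^0(\mathcal X,iD).\tag{3}$$
Then $g=\bar f$ for some $f\in H^0(\mathcal X,D)$.

Put $e=r!$, and put $b_i=a_i^{e/i}\in H^0(\mathcal X,eD)$ for those $i$ with $\bar a_i\ne0$. There is at least one such $i$. Choose a projective resolution $\mu:\mathcal Y\to\mathcal X$ such that

- the $b_i$ generate an invertible sheaf $\mathcal O_{\mathcal Y}(B)\subset\mathbb C(\mathcal X)$;
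- the union of $\operatorname{Supp}B$, the exceptional locus, and the strict transform $Y_0$ of $X_0$ is a simple normal crossing divisor.

Then $B$ is globally generated, $Y_0$ is not a component of $B$, and $\mu_*B\le eD$. Write
$$K_{\mathcal Y}+Y_0=\mu^*(K_{\mathcal X}+X_0)+A$$
with $A$ exceptional. The morphism $\pi$ is smooth at the codimension one points of $X_0$, so adjunction gives $A|_{Y_0}=K_{Y_0}-\mu^*K_{X_0}$. Since $X_0$ is klt, every coefficient of $A|_{Y_0}$ is greater than $-1$.

Let $G=\lceil B/e+A\rceil$. Then
$$G-Y_0\sim_{\mathbb Q}K_{\mathcal Y}+\bigl(G-B/e-A\bigr)+\bigl(B/e-\mu^*(K_{\mathcal X}+X_0)\bigr).$$
The first bracket has simple normal crossing support and coefficients in $[0,1)$. The second is nef and big over $C$. Since $C$ is affine, relative Kawamata–Viehweg vanishing gives $H^1(\mathcal Y,G-Y_0)=0$. Thus
$$H^0(\mathcal Y,G)\longrightarrow H^0(Y_0,G|_{Y_0})$$
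is surjective. Also $\mu_*G\le D$, so $H^0(\mathcal Y,G)\subset H^0(\mathcal X,D)$.

It remains to check that $g\in H^0(Y_0,G|_{Y_0})$. Let $P$ be a prime divisor on $Y_0$. By (3),
$$\operatorname{ord}_Pg\ \ge\ \min_i\frac{\operatorname{ord}_P\bar a_i}{i}\ =\ \frac1e\min_i\operatorname{ord}_P\bar b_i\ =\ -\frac1e\operatorname{coeff}_P(B|_{Y_0}).$$
Therefore
$$\operatorname{ord}_Pg+\operatorname{coeff}_P(G|_{Y_0})\ \ge\ \operatorname{coeff}_P(A|_{Y_0})\ >\ -1 .$$
The left side is an integer, so it is nonnegative. ∎

### 2.3. A volume form

Put $\mathcal V=\operatorname{Spec}\mathcal R$ and $V_0=\operatorname{Spec}R$. Let
$$p:\widehat U=\operatorname{Spec}_U\bigoplus_{D\in\Lambda}\mathcal O_U(D)\longrightarrow U .$$
This is a $\mathbb G_m^\rho$-torsor, and $\Gamma(\widehat U,\mathcal O)=\mathcal R$. In particular $\mathcal V$ is normal.

For $f\in\mathcal R_{k\kappa}$ with $k>0$, the nonvanishing locus $\mathcal X_f$ of the section $f$ is affine, and
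$$\mathcal R[f^{-1}]=\bigoplus_{D}H^0(\mathcal X_f,D).\tag{4}$$
These loci cover $\mathcal X$, because $\kappa$ is ample. It follows that $\widehat U$ is an open subset of $\mathcal V$. It has the same regular functions as the normal affine variety $\mathcal V$, so its complement has codimension at least two.

Local sections of $\mathcal O_U(D)$ are functions on $\widehat U$. Choose local generators $h_i$ of $\mathcal O_U(D_i)$ and $s$ of $\mathcal O_U(\kappa)\cong\omega_{U/C}^{-1}$. Let $s^\vee$ be the relative $n$-form dual to $s$, and put
$$\Omega=s\cdot p^*s^\vee\wedge\frac{dh_1}{h_1}\wedge\dots\wedge\frac{dh_\rho}{h_\rho}.\tag{5}$$
This expression is unchanged when $s$ or an $h_i$ is multiplied by a local unit on $U$. So it defines a nowhere vanishing section of $\omega_{\widehat U/C}$.

By the codimension estimate, $\Omega$ extends to a nowhere vanishing relative top form on the whole smooth locus of $\mathcal V\to C$. By flatness this locus contains $V_0^{\rm reg}$. Hence $\Omega$ restricts to a nowhere vanishing top form $\Omega_0$ on $V_0^{\rm reg}$.

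Let $T\subset X_0$ be the open torus, with coordinates $z_1,\dots,z_n$. Let
$$\theta=z_1\partial_{z_1}\wedge\dots\wedge z_n\partial_{z_n}$$
be the invariant anticanonical section. Its divisor is the toric boundary.

**Lemma 2.** *We have $\theta\in R_\kappa$. The open set $\mathbb T=\{\theta\ne0\}\subset V_0$ is a torus of dimension $n+\rho$ with homogeneous coordinate functions, and $\Omega_0/\theta$ is an invariant volume form on it.*

*Proof.* For large divisible $k$, the section $\theta^k$ lifts to $\mathcal X$ by Serre vanishing. So $\theta$ is integral over $R$, and the proof of Lemma 1 gives a lift $\Theta\in\mathcal R_\kappa$ of $\theta$.

We have $\mathcal X_\Theta\cap X_0=T$, so $\mathcal X_\Theta\subset U$. Reducing (4) modulo $t$ gives $\mathbb T=p^{-1}(T)$. Since $\operatorname{Pic}T=0$, we can choose generators $h_i$ of $\mathcal O(D_i)|_T$. Then $\mathbb T$ is the torus with coordinates $z_1,\dots,z_n,h_1,\dots,h_\rho$. Taking $s=\theta$ in (5) gives
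$$\frac{\Omega_0}{\theta}=\bigwedge_j\frac{dz_j}{z_j}\wedge\bigwedge_i\frac{dh_i}{h_i}.\qquad∎$$

### 2.4. The limit is toric

We use the following standard fact.

**Lemma 3.** *Let $V$ be a normal variety containing $\mathbb T=\operatorname{Spec}\mathbb C[M]$ as a dense open subset. Suppose that the invariant volume form $\omega$ has a pole along a prime divisor $P\subset V$. Then the pole is simple, and there is a primitive vector $v\in M^\vee$ such that*
$$\operatorname{ord}_P\Bigl(\sum c_u\chi^u\Bigr)=\min\{\langle u,v\rangle:c_u\ne0\}.$$

*Proof.* Let $W$ be a smooth projective toric compactification of $\mathbb T$. Since $\operatorname{div}\omega=-\partial W$, the number $\operatorname{ord}_P\omega$ is the discrepancy of $P$ for the simple normal crossing pair $(W,\partial W)$. This discrepancy is at least $-1$, and equality forces the centre of $P$ to be a stratum.

Blowing up that stratum gives another smooth toric compactification, so we can repeat the argument. By [KM, Lemma 2.45], after finitely many steps the centre of $P$ is a divisor. This divisor is torus-invariant. ∎

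*Proof of Theorem B.* Let $M$ be the character lattice of the torus in Lemma 2. Define $\deg:M\to\Lambda$ by $\deg z_j=0$ and $\deg h_i=D_i$. The function $\theta$ is a unit on $\mathbb T$, so it is a scalar multiple of a character $\chi^{u_0}$, and $\deg u_0=\kappa$.

Let $P_1,\dots,P_l$ be the components of the divisor $\{\theta=0\}=V_0\setminus\mathbb T$. By Lemma 1, $V_0$ is smooth at their generic points, so $\Omega_0$ has neither zeros nor poles there. Thus $\Omega_0/\theta$ has a pole of order $\operatorname{ord}_{P_i}\theta>0$ along $P_i$. By Lemma 3, $\operatorname{ord}_{P_i}$ is the monomial valuation of a primitive vector $v_i$, and $\langle u_0,v_i\rangle=1$.

Since $R$ is normal,
$$R=\{f\in\mathbb C[M]:\operatorname{ord}_{P_i}f\ge0\text{ for all }i\}=\mathbb C[\sigma\cap M],$$
where $\sigma=\{u:\langle u,v_i\rangle\ge0\text{ for all }i\}$. Together with (2), this proves (1).

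Finally, if $\pm u\in\sigma\cap M$, then both classes $\pm\deg u$ are effective, so $\deg u=0$. As $h^0(\mathcal O_X)=1$, formula (1) gives $u=0$. Hence $\sigma$ is pointed. ∎

## 3. Proof of Theorem A

Suppose that a Fano manifold $X$ with $H^1(X,T_X)=0$ is a fibre of a toric Fano degeneration. All fibres in an analytic neighbourhood of that fibre are then isomorphic to $X$. There are uncountably many of them, so Theorem B applies to $X$.

For each example it therefore suffices to show that it is Fano, that $H^1(T)=0$, and that no cone satisfies (1).

### 3.1. The examples of complexity one

Let $(k_1,k_2,k_3)=(2,2,n-7)$, so that all $k_i\ge2$. Take variables $u_{i0},\dots,u_{ik_i}$, $x_i$, $y_i$ for $i=1,2,3$. Grade them by the free abelian group with basis $H_1,H_2,H_3,\xi,\eta$:
$$\deg u_{ij}=H_i,\qquad\deg x_i=\alpha_i:=\xi-2H_i,\qquad\deg y_i=\beta_i:=\eta+H_i .$$

The torus $\mathbb G_m^5$ acts freely on the open set where the five vectors $u_1,u_2,u_3,x,y$ are nonzero. The quotient $W$ is a smooth projective toric variety. It is a $\mathbb P^2\times\mathbb P^2$-bundle over $Z=\prod\mathbb P^{k_i}$. The polynomial
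$$f=x_1y_1^2+x_2y_2^2+x_3y_3^2$$
is homogeneous of degree $\delta=\xi+2\eta$. Let $X=\{f=0\}\subset W$, with projection $q:X\to Z$.

Since $\partial f/\partial x_i=y_i^2$, the variety $X$ is smooth of dimension $n$. Inside the open torus of $W$, the subtorus that scales the three monomials of $f$ equally has dimension $n-1$, and it acts faithfully on $X$.

**$X$ is Fano.** By adjunction,
$$-K_X=\sum_i\bigl((k_i+1)H_i+\alpha_i+\beta_i\bigr)-\delta=2\xi+(\eta+H_1+H_2+H_3)+\sum_i(k_i-1)H_i .$$
The class $\xi$ is generated by the sections $x_iu_{ij}^2$. The class $\eta+H_1+H_2+H_3$ is generated by the sections $y_iu_{ja}u_{lb}$ with $\{i,j,l\}=\{1,2,3\}$. So $-K_X$ is globally generated. The first two terms have positive total degree on every curve contracted by $q$, and the last term is positive on every other curve. Hence $-K_X$ is ample.

**Sections.** The affine hypersurface $\{f=0\}$ is singular only along $\{y=0\}$, which has codimension two in it. So it is normal. The loci $\{x=0\}$, $\{y=0\}$ and $\{u_i=0\}$ have codimension at least two in it. Therefore $H^0(X,D)$ is the degree $D$ part of $\mathbb C[u,x,y]/(f)$.

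A monomial of degree $\delta$ is $x_iy_jy_l$ times a monomial in the $u$'s of degree $2H_i-H_j-H_l$. This forces $j=l=i$. Thus $H^0(X,\delta)$ is spanned by the three monomials $x_iy_i^2$ with one relation, and
$$h^0(X,\delta)=2.\tag{6}$$
A monomial of degree $\xi-H_i-H_j$ is $x_l$ times a monomial in the $u$'s of degree $2H_l-H_i-H_j$. For $i\ne j$ there is none, so
$$h^0(X,\xi-H_i-H_j)=0\qquad(i\ne j).\tag{7}$$

**$X$ is rigid.** The classes $H_i,\alpha_i,\beta_i$ are nef on the fibres of $q$, which are Fano threefolds. So their higher direct images vanish. Their direct images are respectively
$$\mathcal O_Z(H_i),\qquad\bigoplus_l\mathcal O_Z(2H_l-2H_i),\qquad\bigoplus_l\mathcal O_Z(H_i-H_l).$$
Every line bundle on $Z$ has $H^1=0$, because all $k_i\ge2$. Hence $H^1(X,\deg v)=0$ for every variable $v$. The Euler sequence
$$0\to\mathcal O_X^5\to\bigoplus_v\mathcal O_X(\deg v)\to T_W|_X\to0$$
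and the vanishing $H^2(X,\mathcal O_X)=0$ now give $H^1(X,T_W|_X)=0$.

So $H^1(X,T_X)$ is the cokernel of $H^0(X,T_W|_X)\to H^0(X,\delta)$. This map sends $x_i\partial_{x_i}$ to $x_iy_i^2$, so it is surjective. Thus $H^1(X,T_X)=0$.

**No cone exists.** Suppose that (1) holds. The classes $\alpha_i$ and $\beta_i$ are effective, so there are $a_i,b_i\in\sigma\cap M$ of degrees $\alpha_i,\beta_i$. The three lattice points $a_i+2b_i\in\sigma$ all have degree $\delta$. By (6), two of them coincide, say $a_i+2b_i=a_j+2b_j$ with $i\ne j$. Then
$$\tfrac12(a_i+a_j)=a_i+b_i-b_j .$$
The left side lies in $\sigma$ by convexity, and the right side lies in $M$. This is a point of $\sigma\cap M$ of degree $\xi-H_i-H_j$, which contradicts (7). Theorem A(1) follows. ∎

The fibre of $q$ is a Fano threefold with an action of a two-dimensional torus, studied by Süß [Sü]. Its quotient pencil has three non-reduced members $x_iy_i^2=0$. Twisting over $Z$ turns this pencil into a complete linear system, to which Theorem B applies.

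### 3.2. The examples of Picard number two

Let $\mathrm{Gr}$ be the Grassmannian of rank two quotients $Q$ of $\mathbb C^m$, with $m\ge16$, and put $H=c_1(Q)$. Let
$$Y=\operatorname{Proj}_{\mathrm{Gr}}\operatorname{Sym}(\operatorname{Sym}^5Q),$$
with tautological class $\zeta$. Geometrically, $Y$ parametrizes the length five subschemes of lines in $\mathbb P^{m-1}$.

**$Y$ is Fano.** Since $c_1(\operatorname{Sym}^5Q)=15H$, we have $-K_Y=6\zeta+(m-15)H$. The class $\zeta$ is globally generated and relatively ample, so $-K_Y$ is ample.

**$Y$ is rigid.** Put $E_j=\operatorname{Sym}^{2j}Q\otimes(\det Q)^{-j}$. Apply Bott's theorem to the weight $(j,-j,0,\dots,0)$. It shows that $E_j$ has no cohomology for $1\le j\le m-2$, and has cohomology only in degree $m-2$ for larger $j$. Thus
$$H^0(\mathrm{Gr},E_j)=H^1(\mathrm{Gr},E_j)=0\qquad(j>0).\tag{8}$$
The relative tangent bundle of $Y\to\mathrm{Gr}$ has no higher direct images, and its direct image is $\operatorname{End}_0(\operatorname{Sym}^5Q)=E_1\oplus\dots\oplus E_5$. Since also $H^1(\mathrm{Gr},T_{\mathrm{Gr}})=0$, we get $H^1(Y,T_Y)=0$.

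**No cone exists.** Let $D=2\zeta-5H$. For $k\ge0$,
$$H^0(Y,kD)=H^0\bigl(\mathrm{Gr},\operatorname{Sym}^{2k}(\operatorname{Sym}^5Q)\otimes(\det Q)^{-5k}\bigr).$$
The bundle on the right is a direct sum of bundles $E_j$. By (8), $h^0(Y,kD)$ is the multiplicity of $E_0$. This is the dimension of the space of $\mathrm{SL}_2$-invariants of degree $2k$ of a binary quintic. The classical Hilbert series of those invariants (see [Sp, §3.4]) gives
$$h(s):=\sum_{k\ge0}h^0(Y,kD)\,s^k=\frac{1+s^9}{(1-s^2)(1-s^4)(1-s^6)} .$$

Suppose that (1) holds. Then $h$ is the Ehrhart series of the rational polytope $P=\sigma\cap\deg^{-1}(D)$. The pole of $h$ at $s=1$ has order three, so $\dim P=2$. By Ehrhart–Macdonald reciprocity [St, §4.6], the lattice points in the relative interiors of the dilates $kP$ have generating series
$$(-1)^{3}h(1/s)=s^3h(s).$$
So $3P$ has a lattice point in its relative interior. But the coefficient of $s^3$ in $h$ is zero, so $3P$ has no lattice points. This contradiction proves Theorem A(2). ∎

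### 3.3. Two further properties

**Deformations.** By [dFH], the function $D\mapsto h^0(D)$ is constant in smooth families of Fano manifolds. So the arguments above also exclude toric Fano degenerations for every Fano manifold in the same deformation family as one of our examples.

**Torus charts.** The manifold $X$ of §3.1 is of cluster type: it contains an open torus whose invariant volume form has no zeros on $X$. To see this, put
$$a=u_{10},\qquad b=u_{20},\qquad w_\pm=by_1\pm ay_2,\qquad r=a^2x_1+b^2x_2 .$$
These elements are homogeneous, and
$$b^2f=x_1w_+w_-+ry_2^2+b^2x_3y_3^2 .$$
Hence $u_{ij},w_+,w_-,r,x_3,y_3$ are coordinates on an open torus in $\{f=0\}$. In these coordinates the residue form of the hypersurface is a constant multiple of
$$\frac{du\,dw_+\,dw_-\,dr\,dx_3\,dy_3}{ab\,w_+w_-}.$$
Up to a constant, the invariant form of the torus is therefore the residue form divided by the polynomial $rx_3y_3\prod u_{ij}/(ab)$. Dividing by $\mathbb G_m^5$ gives the claim.

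Thus the toric degenerations of cluster type pairs asked for in [Mo, Problem 9.9] cannot always be toric Fano degenerations, even when the underlying variety is a Fano manifold.

## 4. Proof of Theorem C

Here the obstruction lies in the Chow group of zero-cycles.

**Proposition 4.** *Let $X$ be a smooth projective variety of dimension $n$ with an isotrivial degeneration to a rational variety $X_0$. Then there are an ample line bundle $L$ on $X$ and a point $x\in X$ such that*
$$c_1(L)^n=(L^n)\,[x]\quad\text{in }\mathrm{CH}_0(X).$$

*Proof.* Let $\pi:\mathcal X\to C$ be the family. The scheme $\operatorname{Isom}_C(X\times C,\mathcal X)$ is a countable union of schemes of finite type, and its image in $C$ is uncountable. So one of these schemes dominates $C$. After a finite base change and shrinking, we may therefore assume that
$$\mathcal X\setminus X_0\cong X\times C^\circ\quad\text{over }C^\circ=C\setminus\{0\},$$
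and that $\mathcal X\subset\mathbb P^r\times C$. These operations do not change $X_0$.

The restriction of $\mathcal O(1)$ to $X\times C^\circ$ extends to a line bundle $\mathcal L$ on the smooth variety $X\times C$. Let $i:X\times\{0\}\to X\times C$ be the inclusion, and put $L=i^*\mathcal L$. This bundle is numerically equivalent to $\mathcal L|_{X\times\{c\}}$ for $c\ne0$. So $L$ is ample, and $(L^n)$ equals the degree $e$ of $X_0\subset\mathbb P^r$.

Since $X_0$ is reduced, $\mathcal X$ is smooth at the generic point of $X_0$. So the projection $\varphi:\mathcal X\dashrightarrow X$ is defined there. A general linear space $\Pi\subset\mathbb P^r$ of codimension $n$ meets $X_0$ transversally in smooth points $z_1,\dots,z_e$ at which $\varphi$ is defined. After shrinking $C$, the scheme $S=\mathcal X\cap(\Pi\times C)$ is finite and étale over $C$, and $\varphi$ is defined along $S$.

The classes $(\varphi,\pi)_*[S]$ and $c_1(\mathcal L)^n$ in $\mathrm{CH}_1(X\times C)$ agree over $C^\circ$. By the localization sequence they differ by a class $i_*\gamma$. The normal bundle of $X\times\{0\}$ is trivial, so $i^*i_*\gamma=0$. Applying $i^*$, as in the usual specialization of cycles [Fu, §20.3], we obtain
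$$c_1(L)^n=\sum_{j=1}^e[\varphi(z_j)] .$$

Choose a resolution $\widetilde X_0\to X_0$ on which $\varphi|_{X_0}$ becomes a morphism. The variety $\widetilde X_0$ is smooth, projective and rational, so all its points are rationally equivalent. Hence all the points $\varphi(z_j)$ are rationally equivalent on $X$. Take $x=\varphi(z_1)$. ∎

Now let $N\ge3$, $d\ge2N$ and $n=N-1$. We use three known facts about a very general hypersurface $X\subset\mathbb P^N$ of degree $d$, with hyperplane class $h$.

- **(a)** $\operatorname{Pic}X=\mathbb Zh$, by the Noether–Lefschetz and Grothendieck–Lefschetz theorems.
- **(b)** $\mathrm{CH}_0(X)$ is torsion-free, by Roitman's theorem [Ro], since $\operatorname{Alb}X=0$.
- **(c)** No two distinct points of $X$ are rationally equivalent. This is due to Voisin [V1, V2] for $d\ge2N+1$, and to Chen, Lewis and Sheng [CLS] for $d=2N$.

**Lemma 5.** *A very general such $X$ has no point $x$ with $h^n=d\,[x]$ in $\mathrm{CH}_0(X)$.*

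*Proof.* Let $B\subset|\mathcal O(d)|$ parametrize the smooth hypersurfaces, and let $\mathcal H\to B$ be the universal family. The set
$$\{(X,x)\in\mathcal H:\ h^n=d\,[x]\text{ in }\mathrm{CH}_0(X)\}$$
is a countable union of closed subvarieties of $\mathcal H$; see [V3, §3.1]. It suffices to show that none of them dominates $B$.

Suppose that one of them, $\Sigma$, does. By (b) and (c), the very general fibre of $\Sigma\to B$ is a single point. So $\Sigma\to B$ is birational.

The universal hypersurface $\overline{\mathcal H}\subset|\mathcal O(d)|\times\mathbb P^N$ is a projective bundle over $\mathbb P^N$. Its Chow ring is therefore generated over $\mathbb Z$ by $h$ and the hyperplane class $\ell$ of $|\mathcal O(d)|$. On a fibre over $B$, the class $h^j\ell^{n-j}$ has degree $d$ if $j=n$, and degree $0$ otherwise. So every cycle of codimension $n$ has fibre degree divisible by $d$. The closure of $\Sigma$ has fibre degree one, a contradiction. ∎

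*Proof of Theorem C.* Suppose that $X$ has an isotrivial degeneration to a rational variety. By Proposition 4 and (a), there are an integer $a>0$ and a point $x$ with
$$a^n\bigl(h^n-d\,[x]\bigr)=0 .$$
By (b), $h^n=d\,[x]$. This contradicts Lemma 5. ∎
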